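\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbb P}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\cycl}{N_1}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\mon}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral curve classes on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question whether every integral class in the cone of curves of a complex Fano manifold is the class of an effective $1$-cycle. We prove that the answer is negative, and that every failure of this property occurs: every finitely generated submonoid of a lattice which spans a strictly convex cone of full dimension is a linear slice of the monoid of effective curve classes of a smooth toric Fano variety.\\
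The case of Picard number one, which is part of a problem of Koll\'ar, remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold. By the Cone Theorem \cite{Mo} the cone of curves $\cone(X)$ is spanned by finitely many classes of rational curves, so every point of the lattice $\cycl(X)_\Z$ which lies in $\cone(X)$ has an effective multiple. One may ask whether the multiple is needed, i.e. whether the monoid $\mon(X)$ of numerical classes of effective integral $1$-cycles satisfies
\begin{equation}\label{sat}
\mon(X)=\cone(X)\cap\cycl(X)_\Z .
\end{equation}
For Picard number one, (\ref{sat}) would follow from a positive answer to Koll\'ar's problem on the existence of lines \cite[V.1.13]{Ko}.\\
There are positive results on the \emph{group} generated by curves: it is generated by rational curves \cite{TZ}, and it is the whole of $H_2(X,\Z)$ for Fano fourfolds \cite{HV}. For projective toric manifolds, the lattice points of an extremal ray are effective \cite{Re}, and the class of every curve is a sum of contractible classes \cite{Ca}. We know of no earlier example of a Fano manifold for which (\ref{sat}) fails.\par
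\medskip
We show that (\ref{sat}) is false and that, if the Picard number is not restricted, the effective classes in a linear subspace can form any monoid.

\begin{theorem}\label{main}
Let $\Lambda\neq 0$ be a lattice and let $M\subset\Lambda$ be a finitely generated submonoid which spans $\Lambda_\R$ and satisfies $M\cap(-M)=\{0\}$. Then there exist a smooth toric Fano variety $X$ and an embedding $\iota:\Lambda\to\cycl(X)_\Z$ onto a direct summand such that
$$\iota^{-1}(\mon(X))=M,\qquad \iota_\R^{-1}(\cone(X))=\R_+M.$$
Moreover the index of $X$ can be made divisible by any given positive integer.
\end{theorem}

Every submonoid of $\N$ is finitely generated, so the case $\Lambda=\Z$ determines all the possible sets of effective multiples of a class.

\begin{corollary}\label{ray}
For every submonoid $S\neq\{0\}$ of $\N$ there exist a Fano manifold $X$ and a primitive class $\beta\in\cone(X)\cap\cycl(X)_\Z$ such that $k\beta$ is effective if and only if $k\in S$.\\
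In particular there is no integer $k>0$ such that $k\beta$ is effective for every Fano manifold $X$ and every $\beta\in\cone(X)\cap\cycl(X)_\Z$.
\end{corollary}

Our manifolds have large Picard number, and $\iota(\Lambda)$ meets $\cone(X)$ along its boundary. They do not answer Koll\'ar's problem; see Remark (\ref{limits}).\par
\medskip
The proof rests on the following observation. Suppose that a birational contraction has pairwise disjoint exceptional loci, each fibered in planes whose lines have class $\gamma_k$. Then the effective classes in the contracted face are just the sums of the $\gamma_k$. On the other hand the linear relations among the $\gamma_k$, and the divisibility of their sums, are global data, on which the fibers impose no condition. A similar phenomenon is classical for even sets of nodes on double solids \cite{AM,Cl}. We prove that on toric manifolds these data can be prescribed.\\
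In Section \ref{secprel} we encode $M$ in a configuration of five-dimensional cones, by means of a Lawrence lifting (cf. \cite{BS}). In Section \ref{secdisj} we build a projective toric manifold in which these cones give disjoint exceptional loci. In Section \ref{secfano} we replace it by a Fano manifold, and in Section \ref{secproof} we conclude. The last section contains examples.

\section{Background material}

We collect here the facts on toric varieties that we need; our reference is \cite{CLS}. The convex cone generated by $w_1,\dots,w_s$ is denoted by $\langle w_1,\dots,w_s\rangle$. A cone is \emph{regular} if it is generated by part of a basis of the lattice.

\subsection{Curves on toric manifolds}

Let $\Sigma$ be a complete regular fan in $N_\R$ and let $Z$ be the associated manifold. We denote by $G(\Sigma)$ the set of primitive generators of the rays of $\Sigma$, and by $D_v$ the invariant divisor of $v\in G(\Sigma)$.\\
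The lattice $\cycl(Z)_\Z$ is dual to $\pic(Z)$. The map $\beta\mapsto(D_v\cdot\beta)_v$ identifies it with the group of integral relations $\sum b_vv=0$ among the elements of $G(\Sigma)$.

\begin{definition}\label{basic}
If $\tau$ is a maximal cone of $\Sigma$, the classes $[D_v]$ with $v\notin\tau$ form a $\Z$-basis of $\pic(Z)$. We denote the elements of the dual basis by $\beta_{\tau,v}$, and call them \emph{basic classes}.
\end{definition}

Thus $\beta_{\tau,v}$ is the relation which expresses $v$ in terms of the generators of $\tau$. If $\tau\cap\tau'$ is a wall and $v$ is the generator of $\tau'$ which is not in $\tau$, then the invariant curve of this wall has class $\beta_{\tau,v}$. A divisor is ample if and only if it has positive degree on every invariant curve \cite[Theorem 6.3.13]{CLS}.

\begin{lemma}[cf. \cite{Re}]\label{inv}
If $Z$ is projective, the monoid $\mon(Z)$ is generated by the classes of the invariant curves.
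\end{lemma}

\begin{proof}
The closure of the torus orbit of an effective $1$-cycle in the Chow variety is connected, and contains a fixed point by Borel's theorem. The corresponding effective cycle has the same class. Its components are invariant, because the torus is connected.
\end{proof}

\begin{lemma}\label{support}
Assume that $\Sigma$ refines the fan of a projective toric variety $Y$, and let $A$ be the pull-back to $Z$ of an ample Cartier divisor on $Y$. Let $\tau\in\Sigma$ be a maximal cone and $\bar\tau$ the maximal cone of $Y$ containing it. Then $A\cdot\beta_{\tau,v}\ge0$, with equality if and only if $v\in\bar\tau$.
\end{lemma}

\begin{proof}
We can write $A\sim\sum h(w)D_w$, where $h$ is linear on the cones of $Y$ and strictly convex. This means that the linear form $m$ which agrees with $h$ on $\bar\tau$ satisfies $m\le h$, with equality exactly on $\bar\tau$. Since $A\sim\sum_{w\notin\tau}(h(w)-m(w))D_w$, we get $A\cdot\beta_{\tau,v}=h(v)-m(v)$.
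\end{proof}

\subsection{Star subdivisions}

Let $\Sigma$ be any complete fan and let $w\in N$ be primitive. The \emph{star subdivision} of $\Sigma$ at $w$ keeps the cones which do not contain $w$. It replaces each maximal cone $\tau$ containing $w$ by the cones $\eta+\langle w\rangle$, where $\eta$ runs over the facets of $\tau$ which do not contain $w$. A star subdivision of a projective fan is projective \cite[Proposition 11.1.6]{CLS}.\\
Let $\Sigma_0\subset\Sigma$ be a subfan. Choose a primitive vector $w_\tau$ in the relative interior of each $\tau\in\Sigma\setminus\Sigma_0$, and subdivide at these vectors in order of decreasing $\dim\tau$. The result is a \emph{barycentric subdivision relative to} $\Sigma_0$. Its cones are
\begin{equation}\label{bary}
\tau_0+\langle w_{\tau_1},\dots,w_{\tau_s}\rangle,\qquad \tau_0\subsetneq\tau_1\subsetneq\dots\subsetneq\tau_s,
\end{equation}
with $s\ge0$, $\tau_0\in\Sigma_0$ and $\tau_1,\dots,\tau_s\in\Sigma\setminus\Sigma_0$. The vectors $w_{\tau_i}$ in (\ref{bary}) are linearly independent modulo the span of $\tau_0$.

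\section{Preliminaries}\label{secprel}

Let $M\subset\Lambda$ be as in Theorem (\ref{main}). We identify $\Lambda$ with $\Z^d$ and fix nonzero generators $m_1,\dots,m_t$ of $M$.

\subsection{A system of short vectors}

Consider symbols $p_1,q_1,\dots,p_d,q_d$ and set
$$\f(\lambda)=\sum_{l=1}^d\lambda_l(p_l+q_l),\qquad\lambda\in\Lambda_\R.$$
Let $n_j\ge2$ be twice the sum of the absolute values of the coordinates of $m_j$. We write
$$\f(m_j)=\sum_{i\in\Z/n_j}e_{j,i},$$
where each $e_{j,i}$ is one of the $\pm p_l,\pm q_l$; no cancellation occurs in this sum.\\
Let $K$ be the set of pairs $(j,i)$ with $1\le j\le t$ and $i\in\Z/n_j$. For each of them we introduce a new symbol $u_{j,i}$. Let $I$ be the set of all the symbols $p_l,q_l,u_{j,i}$, and define
$$g_{j,i}=e_{j,i}+u_{j,i}-u_{j,i+1}\in\Z^I,\qquad R=\f(\Lambda)+\sum_{k\in K}\Z g_k\subset\Z^I.$$
Each $g_k$ has exactly three nonzero coordinates, equal to $\pm1$. We denote its support by $I_k\subset I$. The sets $I_k$ are pairwise distinct: they are distinguished by the symbols $u$ unless $n_j=2$, and in that case one contains $p_l$ and the other $q_l$.

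\begin{lemma}\label{vectors}
The following hold.
\begin{enumerate}
\item A real combination $\sum c_{j,i}g_{j,i}$ lies in $\f(\Lambda_\R)$ if and only if $c_{j,i}=c_j$ does not depend on $i$. In this case it equals $\f(\sum c_jm_j)$.
\item There is $c\in\Z^I$ such that $c\cdot g_k>0$ for every $k\in K$.
\item $R_\R\cap\Z^I=R$.
\item Let $k\in K$ and $x\in R_\R$. If the coordinates of $x$ outside $I_k$ are integers, then $x\in R+\R g_k$. If they are zero, then $x\in\R g_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $u_{j,i}$ in $\sum c_{j,i}g_{j,i}$ is $c_{j,i}-c_{j,i-1}$, and $\sum_ig_{j,i}=\f(m_j)$. This gives (1).\par
\smallskip
If (2) fails, then by Gordan's theorem there is a nontrivial relation $\sum c_{j,i}g_{j,i}=0$ with $c_{j,i}\in\N$. By (1) we get a nontrivial relation $\sum c_jm_j=0$ with $c_j\in\N$, contradicting $M\cap(-M)=\{0\}$.\par
\smallskip
Let $\omega$ be the projection onto the coordinates $u_{j,i}$. For $x\in R_\R$ and for each $j$, the coordinates $u_{j,i}$ of $x$ have sum zero. Every integral vector in the $u_{j,i}$ with this property lies in $\omega(R)$. By (1), the kernel of $\omega$ on $R_\R$ is $\f(\Lambda_\R)$. Hence every $x\in R_\R$ with $\omega(x)$ integral can be written as
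\begin{equation}\label{dec}
x=r+\f(\lambda),\qquad r\in R,\quad\lambda\in\Lambda_\R.
\end{equation}
Each $\lambda_l$ occurs twice among the coordinates of $\f(\lambda)$. So, if moreover at most one coordinate of $x$ is not an integer, then $\lambda\in\Lambda$ and $x\in R$. In particular (3) holds.\par
\smallskip
For (4) let $k=(j,i)$. Subtracting a real multiple of $g_k$, we can assume that the coordinate $u_{j,i}$ of $x$ is zero; the coordinates outside $I_k$ do not change.\\
If they are integers, then so is the coordinate $u_{j,i+1}$, by the condition on the sum. Thus $\omega(x)$ is integral and at most one coordinate of $x$ is not an integer, so $x\in R$.\\
If they are zero, then $\omega(x)=0$. So $x=\f(\lambda)$ has at most one nonzero coordinate, and therefore $x=0$.
\end{proof}

\subsection{The associated cones}

For $x\in\R^I$ set $\tilde x=(x,-x)\in\R^I\oplus\R^I$, and define
$$N=(\Z^I\oplus\Z^I)/\widetilde R.$$
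This is a lattice by Lemma (\ref{vectors}) (3). Let $v_a^+,v_a^-$ ($a\in I$) be the images of the standard bases of the two summands, and let $\sigma\subset N_\R$ be the cone which they generate.\\
For $J\subset I$ there is a linear form $f_J$ on $N$ with $f_J(v_a^\pm)=0$ for $a\in J$ and $f_J(v_a^\pm)=1$ for $a\notin J$. The form $f_\emptyset$ shows that the full-dimensional cone $\sigma$ is strictly convex. The forms $f_{I_k}$ show that
$$\sigma_k=\langle v_a^+,v_a^-\ :\ a\in I_k\rangle,\qquad k\in K,$$
are pairwise distinct faces of $\sigma$.\\
Let $N_k$ be the intersection of $N$ with the span of $\sigma_k$. When $k$ is fixed we call $x_1,x_2,x_3$ the generators of $\sigma_k$ with coefficient $1$ in $\tilde g_k$, and $y_1,y_2,y_3$ those with coefficient $-1$. The relation $\tilde g_k$ then reads
\begin{equation}\label{rel}
x_1+x_2+x_3-y_1-y_2-y_3=0.
\end{equation}

\begin{lemma}\label{cones}
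Let $k\in K$.
\begin{enumerate}
\item Any five of the six vectors $x_i,y_i$ form a basis of $N_k$.
\item Each of the six vectors spans a ray of $\sigma_k$, and every proper face of $\sigma_k$ is regular.
\item Let $\sigma_{k,i}$ be the cone generated by the five vectors other than $x_i$. The cones $\sigma_{k,1},\sigma_{k,2},\sigma_{k,3}$ form a subdivision of $\sigma_k$, which does not subdivide any proper face.
\end{enumerate}
Moreover the vectors $v_a^\pm$, $a\in I$, are primitive and pairwise distinct.
\end{lemma}

\begin{proof}
Let $z\in\Z^I\oplus\Z^I$ represent an element of $N_k$. Then there is $x\in R_\R$ such that $z-\tilde x$ is supported on the two copies of $I_k$. The coordinates of $x$ outside $I_k$ are integers, so $x\in r+\R g_k$ with $r\in R$, by Lemma (\ref{vectors}) (4). The integral vector $z-\tilde r$ is supported on the two copies of $I_k$, hence the six vectors generate $N_k$. By the same lemma every relation among them is a multiple of (\ref{rel}). This proves (1).\par
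\smallskip
A linear form on the span of $\sigma_k$ is given by its values $a_i$ at $x_i$ and $b_i$ at $y_i$, subject only to $\sum a_i=\sum b_i$. Hence the proper faces of $\sigma_k$ are generated by the subsets which omit at least one $x_i$ and at least one $y_j$. Together with (1) this gives (2).\par
\smallskip
By (\ref{rel}), a point of $\sigma_k$ has a unique expression $\sum a_ix_i+\sum b_iy_i$ with $a_i,b_i\ge0$ and $\min a_i=0$. So the $\sigma_{k,i}$ cover $\sigma_k$ and meet along common faces. A proper face of $\sigma_k$ omits some $x_i$, hence is a face of $\sigma_{k,i}$. This proves (3).\par
\smallskip
Since $M$ spans $\Lambda_\R$, every $a\in I$ belongs to some $I_k$. So $v_a^+$ and $v_a^-$ are primitive and distinct by (1). The form $f_{\{a\}}$ distinguishes them from $v_b^\pm$ for $b\ne a$.
\end{proof}

\section{Disjoint exceptional loci}\label{secdisj}

We now place the cones $\sigma_k$ in a projective fan in which no cone contains two of them, and which has no other singularities.

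\begin{definition}
A full-dimensional cone in $N_\R$ is \emph{special of type} $k$ if it has the form
$$\tau=\sigma_k+\langle w_1,\dots,w_s\rangle,$$
where the $w_i\in N$ are primitive and their images form a basis of $(N/N_k)_\R$. Its \emph{multiplicity} is the index in $N/N_k$ of the subgroup generated by these images.\\
A complete projective fan is \emph{adapted} if it contains every $\sigma_k$ and each of its maximal cones is simplicial or special.
\end{definition}

A special cone is linearly isomorphic to $\sigma_k\times\R_+^s$. Its faces are therefore the sums of a face of $\sigma_k$ and of the cone generated by some of the $w_i$. In particular $\sigma_k$ is its only nonsimplicial face of dimension five, so the type is well defined. If the multiplicity is one, all its simplicial faces are regular, by Lemma (\ref{cones}).

\begin{lemma}\label{adapted}
There is an adapted fan in which every special maximal cone has multiplicity one and every simplicial maximal cone is regular.
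\end{lemma}

\begin{proof}
{\bf Step 1} \quad There is an adapted fan.\par
\medskip
Choose a lattice point $w$ in the interior of $\sigma$. The normal fan of the rational polytope $\{m\in\sigma^\vee : m(w)\le1\}$ is projective, and contains $\sigma$ as the cone of the vertex $0$. The faces of the $\sigma_k$ form a subfan $\Sigma_0$. By (\ref{bary}) and Lemma (\ref{cones}) (2), a barycentric subdivision relative to $\Sigma_0$ is adapted.\par
\medskip
{\bf Step 2} \quad The special cones.\par
\medskip
Let $\mu$ be the largest multiplicity of a special maximal cone of an adapted fan. Assume that $\mu>1$, and let $\tau=\sigma_k+\langle w_1,\dots,w_s\rangle$ have multiplicity $\mu$. Then there is a lattice point
$$w=z+\sum c_iw_i,\qquad z\in(N_k)_\R,\quad0\le c_i<1,$$
with some $c_i\neq0$. Adding an element of $N_k$, we can assume that $z$ is in the relative interior of $\sigma_k$. Dividing by a positive integer, we can also assume that $w$ is primitive.\\
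The point $w$ lies in the relative interior of the face $\sigma_k+\langle w_i : c_i>0\rangle$ of $\tau$. So every maximal cone $\tau'$ containing $w$ has this cone as a face. Therefore $\tau'$ is special of type $k$, and the $w_i$ with $c_i>0$ are among its generators.\\
We subdivide at $w$. Let $\eta$ be a facet of $\tau'$ which does not contain $w$. If $\eta\not\supset\sigma_k$, then $\eta$ and $\eta+\langle w\rangle$ are simplicial. Otherwise $\eta$ is obtained by omitting some $w_i$ with $c_i>0$. Then $\eta+\langle w\rangle$ is special, and its multiplicity is $c_i$ times that of $\tau'$.\\
No $\sigma_l$ contains $w$, since the cones containing $w$ have dimension at least six. So the new fan is adapted. It has fewer special maximal cones of multiplicity $\mu$, and none of larger multiplicity. After finitely many steps we reach $\mu=1$.\par
\medskip
{\bf Step 3} \quad The simplicial cones.\par
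\medskip
The multiplicity of a simplicial maximal cone is the index in $N$ of the subgroup spanned by its primitive generators. Let $\langle w_1,\dots,w_n\rangle$ be such a cone with the largest multiplicity, and assume that this is greater than one. There is a primitive lattice point $w=\sum c_iw_i$ with $0\le c_i<1$.\\
It lies in the relative interior of $\langle w_i : c_i>0\rangle$, which is simplicial and not regular. By Step 2 this cone is not a face of a special cone. Hence the star subdivision at $w$ does not affect the special cones, nor the $\sigma_k$. It replaces each maximal cone containing $w$ by simplicial cones of smaller multiplicity. Again the process ends after finitely many steps.
\end{proof}

If a complete regular fan has all the $v_a^\pm$ among its generators, the elements of $\widetilde R$ are relations among these generators, so they are curve classes. We denote by $\gamma_k$ the class given by $\tilde g_k$.

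\begin{proposition}\label{key}
There are a smooth projective toric variety $Z$, whose fan has all the $v_a^\pm$ among its generators, and a divisor $A$ on $Z$ such that
\begin{enumerate}
\item every $\gamma_k$ is the class of an invariant curve, and $A\cdot\gamma_k=0$;
\item $A\cdot\beta>0$ for every basic class $\beta$ which is not one of the $\gamma_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the projective variety of the fan given by Lemma (\ref{adapted}). Replace each special maximal cone $\sigma_k+\langle w_1,\dots,w_s\rangle$ by the three cones
\begin{equation}\label{three}
\sigma_{k,i}+\langle w_1,\dots,w_s\rangle,\qquad i=1,2,3.
\end{equation}
By Lemma (\ref{cones}) (3) these subdivisions agree on common faces and leave the simplicial faces unchanged. So we obtain a complete fan $\Sigma$ with the same rays as the fan of $Y$. It is regular by Lemma (\ref{cones}) (1). Let $Z$ be its variety, and let $A$ be the pull-back of an ample Cartier divisor on $Y$.\par
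\smallskip
By Lemma (\ref{support}) we have $A\cdot\beta_{\tau,v}\ge0$, with equality if and only if $v\in\bar\tau$. Since $v\notin\tau$, this happens exactly when $\tau$ is one of the cones (\ref{three}) and $v=x_i$. In this case $\beta_{\tau,v}$ is the relation (\ref{rel}), i.e. it is $\gamma_k$. This proves (2).\\
Each $\sigma_k$ is a face of a maximal cone of $Y$, which must be special of type $k$. The wall between two of the corresponding cones (\ref{three}) gives an invariant curve of class $\gamma_k$. This proves (1).\par
\smallskip
Finally, take $c$ as in Lemma (\ref{vectors}) (2) and set $D=\sum_{a\in I}c_aD_{v_a^+}$. Then $D\cdot\gamma_k=c\cdot g_k>0$. The class of every invariant curve is basic, so for $e\gg0$ the divisor $D+eA$ is positive on all these curves. Hence it is ample, and $Z$ is projective.
\end{proof}

\section{Toric Fano manifolds}\label{secfano}

To obtain a Fano manifold we repeat the homogeneous coordinates of $Z$. This is the iterated wedge construction \cite{BBCG,CP}, which was used in \cite{HM} to realize any lattice polytope as a face of a reflexive one. We include a proof, since we have to keep track of the curve classes.

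\begin{proposition}\label{wedge}
Let $Z$ be a smooth projective toric variety, and let $L=\sum a_vD_v$ be an ample divisor with integers $a_v\ge1$. Then there are a smooth toric Fano variety $X$ and an isomorphism $\pic(X)\simeq\pic(Z)$ sending $-K_X$ to $L$, such that under the dual isomorphism
\begin{enumerate}
\item the class of every invariant curve of $X$ is a basic class of $Z$;
\item the class of every invariant curve of $Z$ is the class of an invariant curve of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the fan of $Z$, and let $\Omega$ be the set of pairs $(v,i)$ with $v\in G(\Sigma)$ and $1\le i\le a_v$. Consider
\begin{align*}
P&=\Big\{\xi\in\R_+^{G(\Sigma)}\ :\ \sum\xi_v[D_v]=[L]\Big\},\\
P'&=\Big\{\xi\in\R_+^{\Omega}\ :\ \sum\xi_{v,i}[D_v]=[L]\Big\}.
\end{align*}
The first is the polytope of $L$. Its vertices correspond to the maximal cones $\tau$, and the nonzero coordinates of the vertex of $\tau$ are the $\xi_v$ with $v\notin\tau$. Summation over $i$ maps $P'$ onto $P$, so $P'$ is bounded. We endow its affine span with the lattice of integral points.\par
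\smallskip
A point of $P'$ is a vertex if and only if the classes $[D_v]$ attached to its nonzero coordinates are linearly independent. So a vertex is obtained by choosing a maximal cone $\tau$ and one index $i$ for each $v\notin\tau$. The corresponding classes are a $\Z$-basis of $\pic(Z)$. Therefore the vertex is a lattice point, and the coordinates which vanish at it form a system of integral affine coordinates on the affine span of $P'$.\\
It follows that $P'$ is a smooth lattice polytope; let $X$ be the associated projective toric manifold. Every coordinate $\xi_{v,i}$ vanishes at some vertex. So the facets of $P'$ correspond bijectively to the elements of $\Omega$, and $\xi_{v,i}$ is the lattice distance from its facet. Let $D_{v,i}\subset X$ be the corresponding divisor.\\
The character lattice of $X$ is the kernel of the surjection $\Z^\Omega\to\pic(Z)$, $(v,i)\mapsto[D_v]$. Hence $[D_{v,i}]\mapsto[D_v]$ defines an isomorphism $\pic(X)\simeq\pic(Z)$, which sends $-K_X=\sum D_{v,i}$ to $L$. The lattice point $(1,\dots,1)\in P'$ has distance one from every facet. So $P'$ is the polytope of $-K_X$, and $X$ is Fano.\par
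\smallskip
Let $C\subset X$ be the invariant curve of an edge of $P'$, and let $\tau$ be the cone attached to one end point of this edge. Exactly one of the coordinates which are nonzero at this end point vanishes at the other one; call it $\xi_{v,i}$. We have $D_{v,i}\cdot C=1$. The remaining ones are positive along the whole edge, so their divisors are disjoint from $C$. Thus $[C]=\beta_{\tau,v}$, which proves (1).\\
The face of $P'$ defined by $\xi_{v,i}=0$ for all $i>1$ is a copy of $P$. The computation just made applies to $P$ as well, so an edge of this face gives the same class on $X$ and on $Z$. This proves (2).
\end{proof}

\section{Proof of Theorem (\ref{main})}\label{secproof}

\begin{proof}
Let $Z$ and $A$ be as in Proposition (\ref{key}). The polytope of a large multiple of an ample divisor has an interior lattice point, so there is an ample divisor $L=\sum a_vD_v$ with all $a_v\ge1$. We may replace $L$ by any positive multiple. Let $X$ be the Fano manifold given by Proposition (\ref{wedge}); its index can thus be made divisible by any given integer. We identify the lattices of divisors and of curves of $X$ with those of $Z$.\par
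\smallskip
By Lemma (\ref{inv}) and Proposition (\ref{wedge}), both $\mon(X)$ and $\cone(X)$ are generated by a set of basic classes of $Z$. By Proposition (\ref{key}) this set contains all the $\gamma_k$, and $A$ is zero on the $\gamma_k$ and positive on its other elements. Hence
\begin{equation}\label{face}
\mon(X)\cap A^\perp=\sum_{k\in K}\N\gamma_k,\qquad\cone(X)\cap A^\perp=\sum_{k\in K}\R_+\gamma_k.
\end{equation}
Define $\iota(\lambda)=\widetilde{\f(\lambda)}\in\widetilde R\subset\cycl(X)_\Z$. The divisor of the ray $v_{p_l}^+$ has degree $\lambda_l$ on $\iota(\lambda)$. So $\iota$ has a left inverse, i.e. it is an embedding onto a direct summand.\par
\smallskip
We have $\iota(m_j)=\sum_i\gamma_{j,i}$. Therefore $\iota(M)\subset\mon(X)$ and $\iota_\R(\R_+M)\subset\cone(X)$. Since the $m_j$ span $\Lambda_\R$, we also get $\iota_\R(\Lambda_\R)\subset A^\perp$.\\
Conversely, assume that $\iota(\lambda)\in\mon(X)$. By (\ref{face}) we can write $\f(\lambda)=\sum c_{j,i}g_{j,i}$ with $c_{j,i}\in\N$. By Lemma (\ref{vectors}) (1) we have $c_{j,i}=c_j$ and $\lambda=\sum c_jm_j\in M$. The same argument with $c_{j,i}\in\R_+$ shows that $\iota_\R(\lambda)\in\cone(X)$ implies $\lambda\in\R_+M$.
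\end{proof}

\section{Examples}

\begin{example}
Let $\Lambda=\Z$ and $M=2\N$. We can take
\begin{align*}
g_1&=p+u_1-u_2,& g_2&=q+u_2-u_3,\\
g_3&=p+u_3-u_4,& g_4&=q+u_4-u_1.
\end{align*}
Here $I$ has six elements and $R$ has rank four, so $\dim Z=8$. The contraction $Z\to Y$ has four disjoint exceptional loci, which are $\proj^2$-bundles over toric threefolds. The classes $\gamma_1,\dots,\gamma_4$ are linearly independent and span a face of $\cone(X)$. The class $\frac12(\gamma_1+\gamma_2+\gamma_3+\gamma_4)$ is integral and lies in this face, but it is not effective.
\end{example}

\begin{example}
Let $\Lambda=\Z$ and let $M$ be generated by $2$ and $3$. Now $I$ has twelve elements and $R$ has rank nine, so $\dim Z=15$. There are ten exceptional loci, and the class $\beta=\iota(1)$ satisfies
$$2\beta=\gamma_{1,1}+\dots+\gamma_{1,4},\qquad3\beta=\gamma_{2,1}+\dots+\gamma_{2,6}.$$
On the Fano manifold $X$ the class $k\beta$ is effective for every $k\ge2$, while $\beta$ is not.
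\end{example}

\begin{remark}\label{limits}
The cycles which represent the nonzero elements of $\iota(M)$ are disconnected. We do not know whether Corollary (\ref{ray}) holds with irreducible curves in place of effective cycles, or with $\beta$ on an extremal ray.\\
The second statement is false for toric manifolds, and there the missing classes cannot have small degree either. Indeed, by \cite{Re} each extremal ray of a toric Fano manifold $X$ contains an invariant curve $C_i$ with $\max_vD_v\cdot C_i=1$, so $[C_i]$ is primitive. Let $\beta=\sum b_i[C_i]$, with $b_i\ge0$, be nonzero and integral. Since $\sum_vD_v\cdot\beta=-K_X\cdot\beta>0$, for some $v$ we have
$$1\le D_v\cdot\beta\le\sum b_i,$$
and hence $-K_X\cdot\beta\ge\min_i(-K_X\cdot C_i)$.
\end{remark}

\end{document}
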